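\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\DI}{\mathbf{DI}}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\re}{Re}

\title[An elementary proof of two zero-one laws]{An elementary proof of the zero-one laws for uniform approximation via Gaussian and Eisenstein integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the two zero-one laws of Pfitscher, Rao, Yu and Zhang for uniform approximation of complex numbers over $\Q(\sqrt{-1})$ and $\Q(\sqrt{-3})$. Like the original proof, it starts from Minkowski's description of the critical lattices, but it uses neither homogeneous dynamics nor correlation estimates. The convergence cases follow by counting pairs of denominators. For the divergence cases we show that a set of Dirichlet numbers of positive measure has many holes with bounded overlap, whose total area dominates the relevant series. The approximating function need not be continuous or monotone.
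\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $K$ be one of the fields $\Q(\sqrt{-1})$ and $\Q(\sqrt{-3})$, let $\cO$ be its ring of integers, and put
\[
c_{\Q(\sqrt{-1})}=\frac{\sqrt2}{3-\sqrt3},\qquad c_{\Q(\sqrt{-3})}=1.
\]
A theorem of Minkowski \cite{Min} gives the following analogue of Dirichlet's theorem: for every $z\in\C$ and $t>c_K$ there are $p,q\in\cO$ with $|qz-p|\le c_K/t$ and $0<|q|\le t$. For almost every $z$ the constant $c_K$ cannot be lowered \cite{Che,PRYZ}, so one asks for improvements of smaller order.

Given a function $\psi:[1,\infty)\to(0,1)$, consider the system
\begin{equation}\label{eq:system}
|qz-p|<\psi(t),\qquad 0<|q|<t,\qquad (p,q)\in\cO^2.
\end{equation}
Let $\DI_K(\psi)\subset\C/\cO$ consist of those $z$ for which \eqref{eq:system} has a solution for every large $t$, and let $\Leb$ be the Lebesgue probability measure on $\C/\cO$. For $x>0$ put
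\[
f_K(x):=\begin{cases}
x^4 & K=\Q(\sqrt{-1}),\\
x^2\log(1+\frac1x) & K=\Q(\sqrt{-3}).
\end{cases}
\]
The purpose of this paper is to give a simple proof of the following zero-one laws.

\begin{Thm}\label{thm:main}
Let $\psi:[1,\infty)\to(0,1)$ be such that $F(t):=1-t\psi(t)/c_K$ is positive for all $t\ge1$. Suppose that for some $C_\psi\ge1$,
\begin{equation}\label{eq:reg}
F(t_2)\le C_\psi F(t_1)\qquad (1\le t_1\le t_2\le 2t_1).
\end{equation}
Then
\[
\Leb(\DI_K(\psi))=\begin{cases}
0&\text{if }\ \sum_k k^{-1}f_K(F(k))=\infty,\\
1&\text{if }\ \sum_k k^{-1}f_K(F(k))<\infty.
\end{cases}
\]
\end{Thm}

Theorem \ref{thm:main} is due to Pfitscher, Rao, Yu and Zhang \cite[Theorem 1.2]{PRYZ}. They assume in addition that $\psi$ is continuous and decreasing; these two hypotheses play no role below.

We recall the history of the problem. Improvements of Dirichlet's theorem by a constant factor were studied by Davenport and Schmidt \cite{DS}. For real numbers and general $\psi$, Kleinbock and Wadleigh \cite{KW} obtained a zero-one law from continued fractions, and Kleinbock and Rao \cite{KR} treated the Euclidean norm by dynamical methods. For real matrices, Kleinbock, Str\"ombergsson and Yu \cite{KSY} proved a partial zero-one law. It was completed by Str\"ombergsson and Yu \cite{SY}, from whose work condition \eqref{eq:reg} comes.

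The proof in \cite{PRYZ}, which is the only earlier proof of Theorem \ref{thm:main} that we know of, follows \cite{KSY,SY}. It passes to a shrinking target problem on $\mathrm{SL}_2(\C)/\mathrm{SL}_2(\cO)$ and estimates the Haar measure of the targets. It then establishes quasi-independence by combining effective single and double equidistribution, smoothing, a disjointness statement for nearby times and a selection of good times.

\subsection{Strategy of the proof}
Let
\[
E_t:=\{z\in\C:\ \text{\eqref{eq:system} has no solution}\}.
\]
For the convergence case we must cover these sets efficiently. If $z\in E_t$ and $F(t)$ is small, then a lattice attached to $z$ and $t$ is nearly extremal in Minkowski's theorem. This produces a basis $(p,q),(r,s)$ of $\cO^2$ with strong constraints on $q/s$ and on $z-r/s$. It remains to count the pairs $(q,s)$, and the trivial count suffices.

The main simplification is in the divergence case, which we prove in contrapositive form. Suppose that a bounded set $D$ of positive measure avoids $E_t$ for all $t\ge t_0$. By Dirichlet's theorem, at every scale a positive proportion of the fractions $p/q$ lie close to $D$. Next to each such fraction we exhibit small discs contained in some $E_t$, that is, holes in $D$. A point close to $D$ cannot lie deep inside a much larger hole. Together with a Liouville inequality, this shows that the holes, once shrunk by a constant factor, have bounded overlap. Their total area is therefore finite, and it dominates the series in Theorem \ref{thm:main}. No equidistribution theorem, second moment estimate or separate zero-one principle is needed. The only result that we quote, apart from textbook facts, is Minkowski's Theorem \ref{thm:mink}, which is also the starting point of \cite{PRYZ}.

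Several ingredients have earlier sources. The use of compactness to study nearly critical lattices follows \cite{KSY,PRYZ}, and Lemma \ref{lem:stab} corresponds to the upper inclusions in \cite[Section 3]{PRYZ}. Its Gaussian half is a condensed form of the argument there, while its Eisenstein half is proved here by a different, shorter argument. Also from \cite{PRYZ} are the idea of exploiting the periodicity of the Gaussian critical lattice, which appears below as multiplication by a unit, and the use of an angular condition as in Lemma \ref{lem:sector}. The coordinates \eqref{eq:xy} are those of Chevallier \cite{Che}. Lemma \ref{lem:ubiq} is the standard ubiquity argument, cf.\ \cite{BDV}, and discs with radius proportional to the distance from a set are familiar from the Whitney decomposition. Separation of approximating points underlies Sullivan's proof of Khintchine's theorem \cite{Sul}. For Khintchine-type theorems on orbits of hyperbolic fixed points, such as the orbit in Section \ref{sec:gauss}, see \cite{Pat,HP}.

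\vspace{5pt}
\noindent{\bf Notation and Conventions.}
We write $j=e^{2\pi i/3}$. The letter $T$ always ranges over $1,2,4,8,\dots$. Fractions $p/q\in K$ are reduced, and we fix one pair $(p,q)$ for each of them. Subsets of $\C$ invariant under $\cO$ are identified with subsets of $\C/\cO$, and $\Leb$ is read as outer measure where necessary. Constants implied by $\ll$, $\asymp$ and $O(\cdot)$ may depend on $C_\psi$, and in Section \ref{sec:packing} also on the set $D$.

\vspace{5pt}
\noindent{\bf Structure of the paper.}
Section \ref{sec:gon} contains the geometry of numbers. Section \ref{sec:measure} gives the covering estimate and Section \ref{sec:packing} the packing estimate. Theorem \ref{thm:main} is deduced from these in Section \ref{sec:proof}.

\section{Geometry of numbers for Gaussian and Eisenstein integers}\label{sec:gon}

By a \emph{lattice} we mean a set $\Lambda=g\cO^2$ with $g\in\GL_2(\C)$, and we put $\det\Lambda:=|\det g|$. A lattice is \emph{admissible} if each of its nonzero vectors has a coordinate of modulus at least $1$. Write
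\[
M(x,y):=\begin{pmatrix}1&x\\ y&1\end{pmatrix},\qquad \omega:=-i-j^2,\qquad \lambda:=|\omega|=\frac{\sqrt3-1}{\sqrt2}=0.5176\cdots.
\]

\subsection{Critical lattices}
We use Minkowski's theorem in the form recalled in \cite[Section 2.1]{PRYZ}.

\begin{Thm}[{\cite[Chapter 6, Satz LXII and LXIV]{Min}}]\label{thm:mink}
The least determinant of an admissible lattice is $1/c_K$. The admissible lattices attaining it are exactly the lattices $\diag(a,b)M(x,y)\cO^2$ with $|a|=|b|=1$ and
\begin{enumerate}
\item[(i)] $(x,y)=(\omega,i\omega)$, if $K=\Q(\sqrt{-1})$;
\item[(ii)] $xy=0$, if $K=\Q(\sqrt{-3})$.
\end{enumerate}
\end{Thm}

In the Gaussian case there is a convenient arithmetic description. Let $\xi\mapsto\xi'$ be the automorphism of $\Q(i,j)$ that fixes $i$ and sends $j$ to $j^2$. The ring $R:=\Z[i,j]$ equals $\cO+\cO\omega$, and $\omega\omega'=-i$. Hence $\omega$ is a unit of $R$, $|\omega'|=1/\lambda$, and
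\begin{equation}\label{eq:star}
\Lambda_*:=M(\omega,i\omega)\cO^2=\{(\xi,i\omega\xi'):\xi\in R\},\qquad c_K=\frac1{\sqrt3\,\lambda}.
\end{equation}

\subsection{Nearly critical lattices}

\begin{Lem}\label{lem:stab}
Let $\delta>0$ be sufficiently small and let $\Lambda$ be admissible with $\log(c_K\det\Lambda)\le\delta$. Then $\Lambda=\diag(a,b)M(x,y)\cO^2$, where $\frac12\le|a|,|b|\le2$, $|x|,|y|\le\frac35$, and
\begin{enumerate}
\item[(i)] $|x-\omega|+|y-i\omega|\ll\delta$, if $K=\Q(\sqrt{-1})$;
\item[(ii)] $|xy|\ll\delta$, if $K=\Q(\sqrt{-3})$.
\end{enumerate}
\end{Lem}

\begin{proof}
An admissible lattice of bounded determinant has a bounded basis: complete a shortest nonzero vector $u$ to a basis $u,v$, and reduce $v$ modulo $\cO u$. Moreover, admissibility is a closed condition on the basis. So by compactness, if $\delta$ is small enough, $\Lambda$ has a basis as close as we wish to a basis of one of the lattices in Theorem \ref{thm:mink}. Below we use repeatedly that $\log|1+w|=\re w+O(|w|^2)$ for small $w$.

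(i) We can write $\Lambda=\diag(a_1,b_1)M(x_1,y_1)\Lambda_*$ with $|a_1|,|b_1|$ close to $1$ and $x_1,y_1$ close to $0$. The vector of $\Lambda$ corresponding to $\xi=j^k$ in \eqref{eq:star} has second coordinate of modulus close to $\lambda<1$. Therefore
\[
|a_1|\,|1+i\omega j^kx_1|\ge1\qquad(k=0,1,2).
\]
For some $k$ we have $\re(i\omega j^kx_1)\le-\lambda|x_1|/2$. Since $\lambda>\frac12$, this gives $\log|a_1|\ge|x_1|/4$. In the same way, the vectors with $\xi=\omega j^k$ give $\log|b_1|\ge|y_1|/4$. Thus
\[
\delta\ge\log|a_1|+\log|b_1|+\log|1-x_1y_1|\gg|x_1|+|y_1|,
\]
and multiplying out $M(x_1,y_1)M(\omega,i\omega)$ proves (i).

(ii) The lattices $M(w,0)\cO^2$ and $M(0,w)\cO^2$ depend only on $w$ modulo $\cO$, and every $w\in\C$ is within $1/\sqrt3<\frac35$ of $\cO$. So $\Lambda=\diag(a,b)M(x,y)\cO^2$ with $|a|,|b|$ close to $1$, with $|x|,|y|\le\frac35$, and with one of $x,y$ close to $0$. By symmetry we may assume that this is $y$, and we may also assume that $xy\ne0$. Admissibility applied to the two basis vectors gives $|a|,|b|\ge1$. By hypothesis,
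\begin{equation}\label{eq:det}
\delta\ge\log|a|+\log|b|-\re(xy)-O(|xy|^2).
\end{equation}

Put $x^*:=x+|xy|/(20y)$, so that $|x^*-x|=|x|/20$. Write $x^*=\mu_1\zeta_1+\mu_2\zeta_2$, where $\zeta_1,\zeta_2$ are adjacent sixth roots of unity and $\mu_1,\mu_2\ge0$. Then
\[
\mu_1+\mu_2\le\tfrac2{\sqrt3}|x^*|\le\tfrac54|x|<1.
\]
Each $\zeta_k$ makes an angle of less than $63^\circ$ with $x$, so
\[
|1-\bar\zeta_kx|^2\le1-0.9|x|+|x|^2\le1-0.3|x|.
\]
Since $\Lambda$ contains the vector $(a(1-\bar\zeta_kx),\,b(y-\bar\zeta_k))$, for each $k$ we have
\[
|a|\,|1-\bar\zeta_kx|\ge1\qquad\text{or}\qquad|b|\,|1-\zeta_ky|\ge1.
\]
If the first alternative holds for some $k$, then $\log|a|\ge0.15|x|$. As $y$ is small, \eqref{eq:det} gives $\delta\gg|x|\ge|xy|$. Otherwise $\log|b|\ge\re(\zeta_ky)-O(|y|^2)$ for both $k$, whence
\[
\log|b|\ge(\mu_1+\mu_2)\log|b|\ge\re(x^*y)-O(|x||y|^2).
\]
Since $\re(x^*y)=\re(xy)+|xy|/20$, \eqref{eq:det} again gives $\delta\gg|xy|$.
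\end{proof}

\subsection{Coordinates attached to a basis}
For $z\in\C$ let $\Lambda_z:=\{(qz-p,q):p,q\in\cO\}$, a lattice of determinant $1$. Let $p,q,r,s\in\cO$ be such that $\zeta:=qr-ps$ is a unit, $s\ne0$ and $qz\ne p$. Put
\begin{equation}\label{eq:xy}
x:=\frac{sz-r}{qz-p},\qquad y:=\frac qs.
\end{equation}
Then $\Lambda_z=\diag(qz-p,s)M(x,y)\cO^2$. From $s(qz-p)-q(sz-r)=\zeta$ we get
\begin{equation}\label{eq:z}
qz-p=\frac{\zeta}{s(1-xy)},\qquad z=z(x):=\frac rs+\frac{\zeta x}{s^2(1-xy)}.
\end{equation}
Conversely, any $x$ with $xy\neq1$ is the coordinate \eqref{eq:xy} of the point $z(x)$. If $|y|,|x_1|,|x_2|\le\frac35$, then
\begin{equation}\label{eq:lip}
|z(x_1)-z(x_2)|=\frac{|x_1-x_2|}{|s|^2\,|1-x_1y|\,|1-x_2y|}\asymp\frac{|x_1-x_2|}{|s|^2}.
\end{equation}

\section{Measure estimates}\label{sec:measure}

The convergence case rests on the following bound.

\begin{Prop}\label{prop:cover}
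For every $T$ we have
\[
\Leb\Bigl(\bigcup_{T\le t\le2T}E_t\Bigr)\ll f_K(F(T))+T^{-2}.
\]
\end{Prop}

\begin{proof}
We may assume that $\delta:=F(T)$ is small, since otherwise the bound is trivial. Let $z\in E_t$ with $T\le t\le2T$. As $\psi(t)<1$, the lattice $\Lambda=\diag(1/\psi(t),1/t)\Lambda_z$ is admissible. By \eqref{eq:reg},
\[
\log(c_K\det\Lambda)=-\log(1-F(t))\le2C_\psi\delta.
\]
Lemma \ref{lem:stab} therefore provides a basis $(qz-p,q),(sz-r,s)$ of $\Lambda_z$ with $|q|\le|s|\asymp T$, whose coordinates \eqref{eq:xy} have modulus at most $\frac35$ and satisfy (i) or (ii) of that lemma.

There are $O(T^2)$ choices for $s$ and the unit $\zeta=qr-ps$. The triple $(q,s,\zeta)$ determines $y$, and it determines $r/s$ modulo $\cO$ because $qr\equiv\zeta\pmod s$. So by \eqref{eq:z} and \eqref{eq:lip}, if the triple is fixed and $x$ is confined to a disc of radius $\varepsilon$, then $z$ is confined to a subset of $\C/\cO$ of measure $O(\varepsilon^2T^{-4})$.

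In the Gaussian case $q=i\omega s+O(\delta T)$ and $x=\omega+O(\delta)$. The total measure is thus
\[
\ll T^2\,(1+\delta^2T^2)\,\delta^2T^{-4}\le T^{-2}+\delta^4.
\]
In the Eisenstein case $|x|\ll\min\{1,\delta T/|q|\}$, where the minimum is $1$ if $q=0$. The total measure is thus
\[
\ll T^{-2}\sum_{|q|\ll T}\min\Bigl\{1,\frac{\delta^2T^2}{|q|^2}\Bigr\}\ll T^{-2}+\delta^2\log\frac1\delta.\qedhere
\]
\end{proof}

\section{Packing estimates}\label{sec:packing}

The goal of this section is the following result, which is the contrapositive of the divergence case.

\begin{Prop}\label{prop:pack}
If $\Leb(\DI_K(\psi))>0$, then $\sum_Tf_K(F(T))<\infty$.
\end{Prop}

Assume from now on that $\Leb(\DI_K(\psi))>0$. Then there are $t_0\ge1$ and a subset $D$ of a fundamental parallelogram of $\cO$ such that
\[
\Leb(D)>0\qquad\text{and}\qquad D\cap E_t=\emptyset\quad\text{for all }t\ge t_0.
\]
For $z\in\C$ put $d(z):=\dist(z,D)$. Fix a large constant $T_0\ge4t_0$ and let
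\[
\cT:=\{T\ge T_0:\ F(T)\ge T^{-1/2}\}.
\]
Since $f_K$ is increasing and $\sum_Tf_K(T^{-1/2})<\infty$, it suffices to bound the sum over $T\in\cT$.

\subsection{Fractions near \texorpdfstring{$D$}{D}}

\begin{Lem}\label{lem:ubiq}
There is $\kappa>0$ such that for every real $Q\ge2$ the set
\[
\cF_Q:=\Bigl\{\frac pq\in K:\ \kappa Q\le|q|\le Q,\ \ d\Bigl(\frac pq\Bigr)\le\frac2{\kappa Q^2}\Bigr\}
\]
has $\gg Q^4$ elements.
\end{Lem}

\begin{proof}
The lattice $\diag(Q/2,1/Q)\Lambda_z$ has determinant $\frac12<1/c_K$, so it is not admissible. Hence for every $z$ there is a fraction $p/q$ with $0<|q|<Q$ and $|qz-p|<2/Q$. For fixed $q\ne0$, the last inequality is solvable only for $z$ in a subset of $\C/\cO$ of measure $O(Q^{-2})$, since multiplication by $q$ preserves $\Leb$. So the denominators $0<|q|<\kappa Q$ account for measure $O(\kappa^2)$, which is less than $\frac12\Leb(D)$ if $\kappa$ is small. The rest of $D$ is covered by the discs of radius $2/(\kappa Q^2)$ centered at the points of $\cF_Q$. Comparing areas proves the lemma.
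\end{proof}

\subsection{Packing in the Gaussian case}\label{sec:gauss}
Let $K=\Q(\sqrt{-1})$. The holes will be centered at quadratic irrationals over $K$ of the form
\begin{equation}\label{eq:alpha}
\alpha=\frac{pj+r}{qj+s},\qquad p,q,r,s\in\cO,\quad qr-ps=1.
\end{equation}
Writing $\theta=qj+s$ for the denominator, we have $\theta,\theta\alpha\in R$ and
\begin{equation}\label{eq:eta}
\eta(\alpha):=|\alpha-\alpha'|=\frac{\sqrt3}{|\theta\theta'|}.
\end{equation}
We first show that these numbers repel one another, and then that they repel $D$.

\begin{Lem}\label{lem:sep}
Distinct numbers $\alpha,\beta$ of the form \eqref{eq:alpha} satisfy
\[
|\alpha-\beta|\ge\tfrac19\min\{\eta(\alpha),\eta(\beta)\}.
\]
\end{Lem}

\begin{proof}
Let $\theta,\phi$ be the two denominators. Then $\xi=\theta\phi(\alpha-\beta)$ is a nonzero element of $R$, so $\xi\xi'$ is a nonzero Gaussian integer. By \eqref{eq:eta},
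\[
|\alpha-\beta|\,|\alpha'-\beta'|\ge\tfrac13\eta(\alpha)\eta(\beta).
\]
We may assume that $|\alpha-\beta|\le\eta(\beta)\le\eta(\alpha)$. Then $|\alpha'-\beta'|\le3\eta(\alpha)$, and the lemma follows.
\end{proof}

\begin{Lem}\label{lem:hole}
Let $\alpha$ be of the form \eqref{eq:alpha}. If $T\ge4t_0$ and $T^2F(T)\eta(\alpha)\ge10C_\psi^2$, then $d(\alpha)\gg F(T)/T^2$.
\end{Lem}

\begin{proof}
Write $\eta=\eta(\alpha)$. Since $\frac12<\lambda<1$, we can choose $k\in\Z$ such that $\sigma:=\lambda^k/|\theta|$ satisfies $T/2\le c_K/\sigma\le T$.

For $m,n\in\cO$ with $n\ne0$, the number $\xi=\theta(n\alpha-m)$ is a nonzero element of $R$. Admissibility of the lattice \eqref{eq:star}, applied to $\omega^{-k}\xi\in R$, gives $|\xi|\ge\lambda^k$ or $|\xi'|\ge\lambda^{-k-1}$. By \eqref{eq:star} and \eqref{eq:eta}, this says that
\[
|n\alpha-m|\ge\sigma\qquad\text{or}\qquad|n\alpha'-m|\ge c_K\eta/\sigma.
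\]
Since $|n\alpha'-m|\le|n\alpha-m|+|n|\eta$, we conclude that
\begin{equation}\label{eq:bad}
|n\alpha-m|\ge\sigma\qquad\text{whenever}\qquad0<|n|<t:=\frac{c_K}\sigma-\frac\sigma\eta.
\end{equation}

As $4c_K^2<5$, our hypothesis gives
\[
\frac{\sigma^2}\eta\le\frac5{T^2\eta}\le\frac{F(T)}{2C_\psi^2}\le\frac{c_K}2.
\]
Hence $T/4\le t\le T$. In particular $t\ge t_0$, and $F(t)\ge F(T)/C_\psi^2$ by \eqref{eq:reg}. Now let $z\in D$. Then \eqref{eq:system} has a solution for this $t$, so \eqref{eq:bad} yields $\sigma<\psi(t)+t|z-\alpha|$. Multiplying by $t$, we obtain
\[
t^2|z-\alpha|>t\sigma-t\psi(t)=c_KF(t)-\frac{\sigma^2}\eta\ge\frac{F(T)}{2C_\psi^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pack}, Gaussian case]
For $T\in\cT$ put $Q:=T\sqrt{F(T)}/(7C_\psi)$. Then $Q\ge2$, as $T_0$ is large. For each $p/q\in\cF_Q$ choose $r,s\in\cO$ with $qr-ps=1$ and $s/q\in[-\frac12,\frac12]+[-\frac12,\frac12]i$, and form the number $\alpha$ in \eqref{eq:alpha}. Let $\cA_T$ be the set of numbers so obtained. Both $|\theta|$ and $|\theta'|$ lie between $|q|/3$ and $2|q|$, so
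\[
\frac1{4Q^2}\le\eta(\alpha)\ll\frac1{Q^2},\qquad\Bigl|\alpha-\frac pq\Bigr|=\frac1{|q\theta|}\ll\frac1{Q^2}.
\]
Distinct points of $\cF_Q$ are at least $Q^{-2}$ apart, so each $\alpha$ arises from $O(1)$ of them. Thus $\#\cA_T\gg Q^4\asymp T^4F(T)^2$ by Lemma \ref{lem:ubiq}. By the choice of $Q$, Lemma \ref{lem:hole} applies to every $\alpha\in\cA_T$. Using also $d(p/q)\ll Q^{-2}$, we get
\begin{equation}\label{eq:chain}
\frac1{T^4\eta(\alpha)}\asymp\frac{F(T)}{T^2}\ll d(\alpha)\ll\eta(\alpha)\ll1\qquad(\alpha\in\cA_T).
\end{equation}

Let $\cA:=\bigcup_{T\in\cT}\cA_T$. Then
\[
\sum_{T\in\cT}F(T)^4\ll\sum_{T\in\cT}\sum_{\alpha\in\cA_T}\frac{F(T)^2}{T^4}\asymp\sum_{\alpha\in\cA}\ \sum_{T:\,\alpha\in\cA_T}\frac1{T^8\eta(\alpha)^2}\ll\sum_{\alpha\in\cA}d(\alpha)^2.
\]
In the last step we used that the inner sum is comparable to its largest term, which is $O(d(\alpha)^2)$ by \eqref{eq:chain}.

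For distinct $\alpha,\beta\in\cA$, Lemma \ref{lem:sep} and \eqref{eq:chain} give $\min\{d(\alpha),d(\beta)\}\ll|\alpha-\beta|$. Since $|d(\alpha)-d(\beta)|\le|\alpha-\beta|$, it follows that
\[
d(\alpha)+d(\beta)\ll|\alpha-\beta|.
\]
So for a small constant $c>0$, the discs with centers $\alpha\in\cA$ and radii $c\,d(\alpha)$ are pairwise disjoint. They lie in a bounded set by \eqref{eq:chain}, and hence $\sum_{\alpha\in\cA}d(\alpha)^2<\infty$.
\end{proof}

\subsection{Packing in the Eisenstein case}
Let $K=\Q(\sqrt{-3})$. Here the holes lie in sectors with vertices at points of $K$.

\begin{Lem}\label{lem:sector}
Let $p,q,r,s\in\cO$ satisfy $qr-ps=1$ and $|q|\le|s|/4$, and put $y=q/s$. There is a closed sector $S\subset\C$ with vertex $0$ and angle $\pi/3$ such that the point $z(x)$ in \eqref{eq:z} belongs to $E_{|s|}$ whenever
\[
x\in S,\qquad|x|\le\tfrac14,\qquad|xy|\le F(|s|).
\]
\end{Lem}

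\begin{proof}
The three lines $\{w:\re(\zeta w)=0\}$, $\zeta\in\cO^\times$, cut $\C$ into six closed sectors. Let $S$ be one that contains $-\bar y$, and let $x$ be as in the statement.

We claim that $M(x,y)\cO^2$ is admissible. Consider a vector $(m+nx,my+n)$ with $(m,n)\in\cO^2\smallsetminus\{0\}$. The case $mn=0$ is clear. If $\max\{|m|,|n|\}\ge\sqrt3$, then one coordinate has modulus at least $\frac34\sqrt3>1$. In the remaining case $m$ and $n$ are units, and with $\zeta=n/m$ the coordinates have moduli $|1+\zeta x|$ and $|1+\zeta\bar y|$. Since $x$ and $-\bar y$ both lie in $S$, one of $\re(\zeta x)$ and $\re(\zeta\bar y)$ is nonnegative. This proves the claim.

Let $z=z(x)$. By the claim, no nonzero vector $(w_1,w_2)$ of $\Lambda_z=\diag(qz-p,s)M(x,y)\cO^2$ satisfies $|w_1|<|qz-p|$ and $|w_2|<|s|$. Finally, by \eqref{eq:z},
\[
|qz-p|\ge\frac{1-|xy|}{|s|}\ge\frac{1-F(|s|)}{|s|}=\psi(|s|).\qedhere
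\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pack}, Eisenstein case]
We attach a hole to each choice of the following data:
\begin{itemize}
\item a number $T\in\cT$;
\item a power of two $Q$ with $TF(T)/32\le Q\le T/8$ (so $Q\ge2$, as $T_0$ is large);
\item a fraction $p/q\in\cF_Q$;
\item a pair $(r,s)\in\cO^2$ with $qr-ps=1$ and $T/2<|s|\le T$.
\end{itemize}
Given $T$, there are $\gg\log(1+1/F(T))$ choices of $Q$. Given $Q$, there are $\gg Q^4$ choices of $p/q$. There are then $\gg(T/Q)^2$ choices of $(r,s)$, because $s$ runs over a residue class modulo $q$ and $|q|\le Q\le T/8$.

Put $\rho:=TF(T)/(128C_\psi Q)\le\frac14$. We have $|y|=|q/s|\le2Q/T\le\frac14$, and $\rho|y|\le F(T)/C_\psi\le F(|s|)$ by \eqref{eq:reg}. So by Lemma \ref{lem:sector}, the M\"obius map $x\mapsto z(x)$ sends $S\cap\{|x|\le\rho\}$ into the complement of $D$. This truncated sector contains a disc of radius $\rho/3$. We define the hole $H$ to be the image of the concentric disc of radius $\rho/6$.

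By \eqref{eq:lip}, $H$ has area $\asymp\rho^2/T^4\asymp F(T)^2/(QT)^2$. Hence the areas of the holes with given $T$ and $Q$ add up to $\gg F(T)^2$. Summing over all the data gives
\begin{equation}\label{eq:area}
\sum_{T\in\cT}f_K(F(T))\ll\sum_H\operatorname{area}(H).
\end{equation}
For $z\in H$, \eqref{eq:lip} also gives $|z-r/s|\ll\rho/T^2\ll d(z)$. Combining this with \eqref{eq:z} and $p/q\in\cF_Q$, we obtain
\begin{equation}\label{eq:inH}
|qz-p|\le\frac{16}{15|s|},\qquad\Bigl|z-\frac rs\Bigr|\ll d(z)\le\Bigl|z-\frac pq\Bigr|+d\Bigl(\frac pq\Bigr)\ll\frac1{|q|^2}.
\end{equation}
In particular, all holes lie in a bounded set. By \eqref{eq:area}, it remains to show that each point $z$ lies in the holes of only $O(1)$ data.

Fix $z$. Replacing $(r,s)$ by $(r+np,s+nq)$ with $n\in\cO$ changes the coordinate $x$ of $z$ to $x+n$, whereas $|x|\le\frac14$ on a hole. So, among the holes containing $z$, the fraction $p/q$ determines $(r,s)$ and $T$, and it leaves $O(1)$ choices for $Q$. It thus suffices to bound the number $N$ of holes in any finite family containing $z$ whose fractions $p_1/q_1,\dots,p_N/q_N$ are distinct.

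Order these so that $|q_1|\le\dots\le|q_N|$, and let $(r_k,s_k)$ be the corresponding pairs. For $k<l$, the first bound in \eqref{eq:inH} and $|q_k|\le|q_l|\le|s_l|/4$ give
\[
1\le|q_kp_l-q_lp_k|\le|q_k|\,|q_lz-p_l|+|q_l|\,|q_kz-p_k|\le\frac{16}{15}\Bigl(\frac14+\frac{|q_l|}{|s_k|}\Bigr).
\]
Hence $|q_l|>|s_k|/2\ge2|q_k|$. If $N\ge3$, it follows that $|q_N|>2^{N-3}|s_1|$, and in particular $p_N/q_N\ne r_1/s_1$. Applying \eqref{eq:inH} to the first and the last hole, we get
\[
\frac1{|s_1q_N|}\le\Bigl|z-\frac{r_1}{s_1}\Bigr|+\Bigl|z-\frac{p_N}{q_N}\Bigr|\ll d(z)+\frac1{|q_N|^2}\ll\frac1{|q_N|^2}.
\]
Thus $2^{N-3}<|q_N/s_1|\ll1$, which bounds $N$.
\end{proof}

\section{Proof of the zero-one laws}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The function $f_K$ is increasing, and $f_K(Cx)\le C^4f_K(x)$ for $C\ge1$. So \eqref{eq:reg} gives
\[
f_K(F(2T))\ll f_K(F(k))\ll f_K(F(T))\qquad(T\le k<2T).
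\]
Since $\sum_{T\le k<2T}k^{-1}\asymp1$, the series in Theorem \ref{thm:main} converges if and only if $\sum_Tf_K(F(T))$ does.

Suppose that it converges. By Proposition \ref{prop:cover} and the convergence Borel--Cantelli lemma, almost every $z$ lies in $\bigcup_{T\le t\le2T}E_t$ for only finitely many $T$. Hence $\Leb(\DI_K(\psi))=1$.

If it diverges, then $\Leb(\DI_K(\psi))=0$ by Proposition \ref{prop:pack}.
\end{proof}

\end{document}
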